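\documentclass[12pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\renewcommand{\refname}{Bibliography}

\title{K\"ahler metrics with closed star product\\ depend on finitely many parameters}
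\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the zeros of the formal moment map on the space of symplectic connections, that is, the connections whose Fedosov star product is closed. We show that in each dimension closedness is decided at a finite order, and we compute the second variation of the trace density. From it we prove that the germs of K\"ahler metrics whose Fedosov star product is closed up to order $5$ depend on finitely many parameters. The same holds for closed Berezin--Toeplitz star products, and for metrics whose Bergman expansion terminates. Finally, we apply this to an existence problem of Futaki and La Fuente-Gravy. Almost every projective hypersurface of large degree carries no K\"ahler metric with closed star product. On the square of a curve of large genus, the Cahen--Gutt equation is solvable on an open set of K\"ahler classes, while almost no class contains a metric with closed star product.
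\end{abstract}

\noindent {\footnotesize {\bf Keywords:} Closed star products, Moment map, Symplectic connections, K\"ahler manifolds, Bergman kernel, Overdetermined systems.\\
{\bf Mathematics Subject Classification (2020):} 53D55, 53D20, 32Q15, 35N10, 12H05}

\tableofcontents

\section{Introduction}

We study the zeros of the formal moment map of La Fuente-Gravy \cite{LLF3}. These are the symplectic connections whose Fedosov star product is closed, meaning that integration is a trace \cite{CFS}. Our main result is a local rigidity theorem for the K\"ahler ones: in each dimension, their germs depend on finitely many real parameters. We deduce that the K\"ahler existence problem of Futaki--La Fuente-Gravy \cite[Problem 1.2]{FL2} has a negative answer for almost every member of any sufficiently large family.

A star product is closed when its trace density $\rho=1+\nu\rho_1+\nu^2\rho_2+\ldots$ is constant. The first non-trivial coefficient is the Cahen--Gutt momentum \cite{cagutt,LLF}, or the scalar curvature if the Ricci form is used as Weyl curvature. The problem has therefore been approached by analogy with constant scalar curvature metrics. This has produced Futaki invariants \cite{LLF2,FL2}, a Matsushima type theorem \cite{FO} and a version of K-stability \cite{FL1}. Those results either concern the first coefficient or require a group action. Here we ask what the later coefficients impose on the solutions of the first equation.

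We begin with arbitrary symplectic connections. The Ritt--Raudenbush theorem shows that finitely many of the equations $d\rho_j=0$ imply all the others (Theorem \ref{theor:finiteorder}). We then give a closed formula, to all orders in $\nu$, for the second variation of $\rho$ at a flat connection (Proposition \ref{prop:second}).

On a K\"ahler manifold the first equation is elliptic, and its local solutions depend on arbitrary functions. Our formula shows that the later coefficients obstruct each of its complex characteristic directions. For the Cahen--Gutt equation, the second variation of $\rho_4$ has a strict sign on all of them. We prove a general criterion (Theorem \ref{theor:criterion}) which turns such information into finite dimensionality, and obtain the main result, Theorem \ref{theor:main}. The criterion also applies to the coefficients $a_j$ of the Bergman expansion, which give the deformed moment map of Foth--Uribe \cite{FU}. In complex dimension $n$, it is enough that $a_j$ be constant for $j>n$.

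Finally, we pass to closed manifolds. The complex structures and K\"ahler classes carrying a closed star product form a set whose dimension is bounded in terms of $n$ and the fundamental group (Theorem \ref{theor:moduli}). Hence almost every hypersurface of large degree carries none, although it is K\"ahler--Einstein and has no holomorphic vector field (Corollary \ref{cor:hyper}). On products of curves we find K\"ahler classes which contain a zero of the classical moment map and no zero of the formal one (Corollary \ref{cor:curves}).

Two questions motivate this work. The first is whether the zeros of the formal moment map obey an open stability condition, as the analogy with scalar curvature suggests. Corollary \ref{cor:curves} shows they do not. The second is the classification of regular quantizations \cite{CGR,CL} and of metrics whose Szeg\H{o} kernel has no logarithmic term \cite{LT}. Theorem \ref{theor:main} shows that both are finite dimensional problems, even locally. We do not settle the existence problem for non-K\"ahler connections; see the Discussion.

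\section{The trace density of a Fedosov star product}

\subsection{Definitions}

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$, let $\nabla$ be a symplectic connection, and let $\Omega=\nu\Omega_1$ for a closed $2$-form $\Omega_1$. Sections of the Weyl bundle are formal series $a(x,y,\nu)$, graded by $\deg y=1$ and $\deg\nu=2$. Their product is
$$a\circ b=\left.\exp\left(\frac{\nu}{2}\Lambda^{ij}\partial_{y^i}\partial_{z^j}\right)a(y)b(z)\right|_{z=y},$$
where $\Lambda$ is the inverse matrix of $\omega$. We write $\ad a:=\frac1\nu[a,\cdot]$.

In a Darboux chart, put $\overline{\Gamma}:=\frac12\omega_{lk}\Gamma^k_{ij}y^ly^jdx^i$, $\delta:=dx^i\wedge\partial_{y^i}$ and $D_0:=d-\delta$. By Fedosov \cite{fed2}, there is a unique $r=r_idx^i$ of degree at least $3$ with
\begin{equation}\label{eq:fedosov}
D_0(\overline{\Gamma}+r)+\frac1\nu(\overline{\Gamma}+r)\circ(\overline{\Gamma}+r)=\Omega,\qquad y^ir_i=0.
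\end{equation}
Evaluation at $y=0$ identifies the flat sections of $D:=D_0+\ad(\overline{\Gamma}+r)$ with $C^\infty(M)[[\nu]]$. It transports $\circ$ to the Fedosov star product $*_{\nabla,\Omega}$.

The \emph{trace density} $\rho=1+\sum_{j\geq1}\nu^j\rho_j$ is characterised as follows \cite{fed4,FL2}. If $T=Id+O(\nu)$ is an equivalence from the Moyal product to $*_{\nabla,\Omega}$ on a Darboux chart, then $\int\rho\,TF\,dx=\int F\,dx$ for all compactly supported $F$. In terms of the formal adjoint,
\begin{equation}\label{eq:rho}
T^*\rho=1.
\end{equation}

\begin{defi}
A star product is \emph{closed up to order $l$} if $\int_M(F*G-G*F)\,\omega^n=O(\nu^{l+1})$ for all compactly supported $F,G$. It is \emph{closed} if this holds for every $l$.
\end{defi}

If $\rho_j$ is the first non-constant coefficient, the leading term of this integral is $-\nu^{j+1}\int\rho_j\{F,G\}\,\omega^n$. So closedness up to order $l$ means that $\rho_1,\ldots,\rho_{l-1}$ are constant.

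On a K\"ahler manifold, with Levi-Civita connection $\nabla$ and Ricci form $\Ric$, we follow \cite{FL2} and consider
$$*_k:=*_{\nabla,\,\nu k\Ric},\qquad k\in\R.$$
Problem 1.2 of \cite{FL2} asks whether a given K\"ahler class contains a metric for which $*_k$ is closed. We use two facts from \cite{LLF,FL2}. For $k\neq0$, $\rho_1$ is a non-zero multiple of the scalar curvature $S$. For $k=0$, we have $\rho_1=0$ and $\rho_2=-\mu/24$, where $\mu$ is the Cahen--Gutt momentum. The latter is the sum of a non-zero multiple of the Laplacian of $S$ and a multiple of $p_1(\nabla)\wedge\omega^{n-2}/\omega^n$.

\subsection{Closedness is decided at a finite order}

\begin{theorem}\label{theor:finiteorder}
For each $n$ there is an integer $l_n$ such that, on any symplectic manifold of dimension $2n$, a star product $*_{\nabla,\nu\Omega_1}$ which is closed up to order $l_n$ is closed.
\end{theorem}

We first construct an explicit $T$. On a Darboux ball write $\Omega_1=d\beta$, and put
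$$\gamma(x,y):=\frac12\omega_{lk}\Gamma^k_{ij}y^iy^jy^l-\nu\beta_iy^i.$$

\begin{lemma}\label{lemme:T}
There is a unique section $\sigma$ of degree at least $3$, vanishing at $y=0$, such that
\begin{equation}\label{eq:sigma}
(y\cdot\partial_y-y\cdot\partial_x)\sigma=\gamma+\sum_{j\geq1}\frac{1}{(j+1)!}\,y^i(\ad\sigma)^j(\partial_{x^i}-\partial_{y^i})\sigma.
\end{equation}
The operator $TF:=\left.e^{\ad\sigma}F(x+y)\right|_{y=0}$ is an equivalence from the Moyal product to $*_{\nabla,\Omega}$. Each $\rho_j$ is a universal polynomial in $\Gamma$, $\beta$ and their derivatives, and $\rho$ is even in $\nu$ when $\Omega=0$.
\end{lemma}

\begin{proof}
The operator $y\cdot\partial_y$ is invertible on sections vanishing at $y=0$. In a given degree, the other terms of \eqref{eq:sigma} vanish at $y=0$ and involve only lower degree components of $\sigma$. So $\sigma$ is determined recursively.

With $U:=\exp(\sigma/\nu)$, set
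$$\theta:=\nu\,U\circ D_0U^{-1}=-\sum_{j\geq0}\frac{(\ad\sigma)^j}{(j+1)!}D_0\sigma.$$
This form has degree at least $2$ and satisfies $D_0\theta+\frac1\nu\theta\circ\theta=0$. Equation \eqref{eq:sigma} says that $y^i\theta_i=\gamma$. By \eqref{eq:fedosov}, the form $\overline{\Gamma}+r-\nu\beta$ has the same three properties. The lowest degree part $\vartheta$ of their difference satisfies $\delta\vartheta=0$ and $y^i\vartheta_i=0$, so it is zero.

Hence $D=e^{\ad\sigma}D_0e^{-\ad\sigma}$. The $D_0$-flat sections are the Taylor series $F(x+y)$, and they multiply by the Moyal product. So $T$ is an algebra morphism. Modulo $\nu$, the section $\sigma$ vanishes to order $3$ in $y$, which gives $T=Id+O(\nu)$. The last assertions follow from \eqref{eq:rho}, the recursion, and the fact that $\frac1\nu[\cdot,\cdot]$ is even in $\nu$.
\end{proof}

We use the \emph{Ritt--Raudenbush theorem} \cite{Kol} in the following form. Consider the ring of real polynomials in finitely many unknown functions of finitely many variables and in all their partial derivatives. Its radical differential ideals satisfy the ascending chain condition, and each is a finite intersection of prime differential ideals.

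\begin{proof}[Proof of Theorem \ref{theor:finiteorder}]
Take the components of $\Gamma$ and $\beta$ as unknowns. Let $I_l$ be the radical of the differential ideal generated by the $\partial_i\rho_j$ with $j<l$. The chain $(I_l)$ is stationary from some index $l_n$ on. If the star product is closed up to order $l_n$, every element of $I_{l_n}$ vanishes on $(\Gamma,\beta)$. Then all the $\rho_j$ are constant.
\end{proof}

\subsection{The second variation of $\rho$}

For complex covectors put $\br{p,p'}:=\Lambda^{ij}p_ip'_j$, and let $\sh(z):=\frac2\nu\sinh\frac{\nu z}{2}$. Then
\begin{equation}\label{eq:exp}
(\ad e^{p\cdot y})\,e^{p'\cdot y}=\sh(\br{p,p'})\,e^{(p+p')\cdot y}.
\end{equation}
To a covector $\xi$ and a polynomial $a(y)$ without constant term, we attach the functional
$$I_{\xi,a}f:=\int_0^1\Big(a\big((1-s)\partial_p\big)f\Big)(s\xi)\,\frac{ds}{1-s}$$
on functions $f(p)$. We identify covectors with linear forms in $y$, so a factor $u$ of $a$ differentiates $f$ in the direction $u$.

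\begin{prop}\label{prop:second}
Let $\gamma=\epsilon_1e^{\xi\cdot x}a(y)+\epsilon_2e^{\eta\cdot x}b(y)$. The coefficient of $\epsilon_1$ in $\rho$ is
\begin{equation}\label{eq:first}
-e^{\xi\cdot x}\,I_{\xi,a}\sh(\br{\xi,p}).
\end{equation}
Suppose the coefficients of $\epsilon_1$ and $\epsilon_2$ vanish. Then the coefficient of $\epsilon_1\epsilon_2$ is
$$-\tfrac12\,e^{(\xi+\eta)\cdot x}\,I_{\xi,a}I_{\eta,b}\Phi,$$
where $I_{\xi,a}$ acts on $p$, $I_{\eta,b}$ acts on $p'$,
$$P=\br{\xi+\eta,p},\qquad Q=\br{\xi+\eta,p'},\qquad W=\br{p,p'},\qquad Z=\br{\xi,\eta},$$
and
$$\Phi=\sh(Q)\sh(W+P)+\sh(P)\sh(Q-W)+(2Z+P-Q)\sh(W)\frac{\sh(P+Q)}{P+Q}.$$
\end{prop}

\begin{proof}
Subscripts $1$, $2$, $12$ on $\sigma$ and $T$ denote the coefficients of $\epsilon_1$, $\epsilon_2$, $\epsilon_1\epsilon_2$. The inverse of $y\cdot\partial_y-y\cdot\partial_x$ sends $g$ to $\int_0^1g(x+(1-\tau)y,\tau y)\frac{d\tau}{\tau}$. Therefore
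$$\sigma_1=I_{\xi,a}\,e^{\xi\cdot x+p\cdot y},\qquad\sigma_2=I_{\eta,b}\,e^{\eta\cdot x+p'\cdot y}.$$
Put $\zeta:=\xi+\eta$ and $v:=\eta-\xi+p-p'$. By \eqref{eq:exp}, the $\epsilon_1\epsilon_2$ term on the right of \eqref{eq:sigma} is $\frac12I_{\xi,a}I_{\eta,b}\sh(W)(v\cdot y)e^{\zeta\cdot x+(p+p')\cdot y}$. So
$$\sigma_{12}=\frac12I_{\xi,a}I_{\eta,b}\,\sh(W)\int_0^1(v\cdot y)\,e^{\zeta\cdot x+((1-\tau)\zeta+\tau(p+p'))\cdot y}\,d\tau.$$

An operator $L$ whose coefficients are constant multiples of $e^{\zeta\cdot x}$ satisfies $L^*1=e^{\zeta\cdot x}L(e^{-\zeta\cdot x})$. Applied to $T_1$, with $\xi$ in place of $\zeta$, this and \eqref{eq:rho} give \eqref{eq:first}.

If $T_1^*1=T_2^*1=0$, the coefficient of $\epsilon_1\epsilon_2$ in $\rho$ is $-T_{12}^*1$. To find it, apply
$$\tfrac12(\ad\sigma_1\ad\sigma_2+\ad\sigma_2\ad\sigma_1)+\ad\sigma_{12}$$
to $e^{-\zeta\cdot(x+y)}$ and set $y=0$. By \eqref{eq:exp}, the two products give the first two terms of $\frac12\Phi$. The operator $\ad\sigma_{12}$ gives $\frac12\sh(W)\br{\zeta,v}\int_0^1\sh'(\tau(P+Q))d\tau$. Since $\br{\zeta,v}=2Z+P-Q$, this is the third term.
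\end{proof}

\begin{rem}\label{rem:linear}
The number $I_{\xi,a}\sh(\br{\xi,p})$ equals $\frac{\nu^2}{12}\br{\xi,u}^3$ for $a=u^3$, and $\nu\br{\xi,u}$ for $a=\nu u$. So for $j\geq3$ the polynomial $\rho_j$ has no term linear in $(\Gamma,\beta)$.
\end{rem}

Expanding, $\Phi=2(PQ+ZW)+\frac{\nu^2}{4}\Upsilon+\frac{\nu^4}{16}\Psi+O(\nu^6)$, with
\begin{align*}
\Upsilon={}&PQW^2+\tfrac13PQ(P^2+Q^2)+\tfrac13ZW^3+\tfrac13W\big[Z(P+Q)^2-2PQ(Q-P)\big],\\
\Psi={}&\tfrac1{12}PQW^4+\tfrac16PQ(P^2+Q^2)W^2+\tfrac1{60}PQ(P^4+Q^4)+\tfrac1{18}P^3Q^3+\tfrac1{60}ZW^5\\
&+\tfrac1{18}W^3\big[Z(P+Q)^2-2PQ(Q-P)\big]\\
&+\tfrac1{60}W\big[Z(P+Q)^4-4PQ(Q-P)(P^2+Q^2)\big].
\end{align*}
We will need six numbers attached to $\Psi$. For a polynomial $f(P,Q,W,Z)$, set
$$J_j(f):=\int_0^1\!\!\int_0^1(1-s)^2(1-t)^2\,\partial_s^j\partial_t^j\big[f(-s,t,st,1)\big]\,ds\,dt.$$

\begin{lemma}\label{lemme:numbers}
With subscripts denoting partial derivatives,
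\begin{align*}
J_3(\Psi)&=0,&J_2(\Psi_W)&=\tfrac1{100},&J_1(\Psi_{WW})&=-\tfrac2{675},\\
J_0(\Psi_{WWW})&=\tfrac{29}{5400},&J_1(\Psi_{PQW})&=-\tfrac{43}{1350},&J_1(\Psi_{PPQQ})&=-\tfrac4{45}.
\end{align*}
\end{lemma}

\begin{proof}
Substitute $(P,Q,W,Z)=(-s,t,st,1)$ and drop the monomials killed by the relevant $\partial_s^j\partial_t^j$. What remains is
\begin{align*}
\Psi:\quad&s^3t^3\big[\tfrac2{45}+\tfrac1{15}(s+t)-\tfrac19(s^2+t^2)-\tfrac19st(1-s-t)-\tfrac1{15}s^2t^2\big],\\
\Psi_W:\quad&s^2t^2\big[\tfrac1{10}+\tfrac1{15}(s+t)-\tfrac16(s^2+t^2)-\tfrac13st(1-s-t)-\tfrac14s^2t^2\big],\\
\Psi_{WW}:\quad&-\tfrac23s^2t^2(1-s)(1-t),\\
\Psi_{WWW}:\quad&\tfrac13(s-t)^2+\tfrac23st(s+t)-s^2t^2,\\
\Psi_{PQW}:\quad&st\big[-\tfrac25(1+s+t)+s^2+t^2+\tfrac13st(1-2s-2t)+\tfrac13s^2t^2\big],\\
\Psi_{PPQQ}:\quad&\tfrac45st(s+t-2).
\end{align*}
Now use $\int_0^1(1-s)^2\partial_s^js^a\,ds=2\,a!/(a-j+3)!$, valid for $a\geq j$.
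\end{proof}

\section{Finite dimensionality on K\"ahler manifolds}

\subsection{Normal forms and the main theorem}

We write germs of K\"ahler forms at $0\in\C^n$ as $i\partial\bar\partial\phi$, and set $\Delta:=\sum\partial_j\partial_{\bar j}$. Call a monomial $z^\alpha\bar z^\beta$ \emph{trivial} if $|\alpha|\leq1$ or $|\beta|\leq1$. For $s\geq3$, let $\mathfrak{t}_s$ be the space of real homogeneous polynomials of degree $s$ made of trivial monomials.

Suppose $\phi=|z|^2+O(|z|^3)$. Replace $z$ by $z+f(z)$ and add $\mathrm{Re}\,g$, where $f$ and $g$ are holomorphic and homogeneous of degrees $s-1$ and $s$. Modulo higher order terms, $\phi$ changes by $\mathrm{Re}(2\bar z\cdot f+g)$. Every element of $\mathfrak{t}_s$ arises in this way exactly once. So all trivial monomials of degree at least $3$ can be removed. The result is Bochner's \emph{normal form} \cite{Boc}. It is determined by the metric and a unitary frame, and it converges when the metric is real analytic.

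\begin{defi}
A class of K\"ahler metrics \emph{depends on at most $d$ parameters} if, for every $s$, the $s$-jets of the normal forms of its members, at all points and in all frames, lie in a real algebraic set of dimension at most $d$.
\end{defi}

Let $a_j$ be the coefficients of the Tian--Yau--Zelditch expansion of the Bergman function. They are local curvature expressions \cite{Lu}, so they are defined for every K\"ahler metric.

\begin{theorem}\label{theor:main}
For each $n$ there is an integer $d_n$ such that each of the following classes of K\"ahler metrics of complex dimension $n$ depends on at most $d_n$ parameters:
\begin{itemize}
\item[{\rm(F)}] the metrics for which $*_k$ is closed up to order $5$ for some $k\in\R$;
\item[{\rm(B)}] the metrics for which $a_j$ is constant for every $j>n$.
\end{itemize}
All these metrics are real analytic.
\end{theorem}

\begin{rem}
No compactness or completeness is assumed. The series $\sum\nu^ja_j$ is a trace density of the Berezin--Toeplitz star product (see \cite{FL1}), so (B) contains the metrics for which that product is closed. It also contains the compact regular quantizations of \cite{CGR}. By Lu--Tian \cite{LT}, it contains the metrics whose Szeg\H{o} kernel has no logarithmic term.
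\end{rem}

The proof occupies the rest of this section. We establish a general criterion, then check it for (F) and for (B).

\subsection{A criterion for finite dimensionality}

An \emph{invariant of weight $w>0$} is a real linear combination of complete contractions of the curvature and its covariant derivatives, of total weight $w$, where $\nabla^jR$ has weight $j+2$. The number $w$ is even. If $F$ is such an invariant and $\phi=|z|^2+O(|z|^3)$, then $\partial^\alpha F(0)$ is a polynomial in the Taylor coefficients of $\phi$. It is homogeneous of weight $w+|\alpha|$ when a coefficient of degree $j$ is given weight $j-2$.

Let $F'(h_1)$ and $F''(h_1,h_2)$ be the coefficients of $\epsilon_1$ and $\epsilon_1\epsilon_2$ in $F(|z|^2+\epsilon_1h_1+\epsilon_2h_2)$. We extend them complex linearly. The Bianchi and Ricci identities reduce the part of $F$ which is linear in the curvature to an iterated Laplacian of $S$. So $F'$ is a multiple of $\Delta^{w/2+1}$. If $F'=0$, then $F$ is at least quadratic in the curvature, and
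\begin{equation}\label{eq:gauge}
F''\textrm{ involves only the derivatives }\partial^\alpha\bar\partial^\beta h_i\textrm{ with }|\alpha|,|\beta|\geq2.
\end{equation}

\begin{defi}
A \emph{wave} is a function on $\C^n$ of one of two types:
\begin{itemize}
\item[{\rm(I)}] $h=e^{\xi'\cdot z+\xi''\cdot\bar z}$, with $\xi'\neq0$ and $\xi''\neq0$;
\item[{\rm(II)}] $h=e^{\xi'\cdot z}q(\bar z)$, with $\xi'\neq0$ and $q$ a non-zero quadratic form.
\end{itemize}
In both cases we write $\xi\cdot x$ for the exponent.
\end{defi}

\begin{theorem}\label{theor:criterion}
Let $E$ be an invariant such that $E'$ is a non-zero multiple of $\Delta^m$. Let $\F$ be a set of invariants $F$ with $F'=0$, which may depend polynomially on a parameter $k\in K\subset\R$. Assume that for each $k\in K$ and each wave $h$ with $\Delta^mh=0$, some $F\in\F$ satisfies
$$F''(h,\bar h)(0)\neq0.$$
Then the metrics on which $E$ and all $F\in\F$ are constant, for some $k\in K$, are real analytic and depend on finitely many parameters.
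\end{theorem}

Analyticity follows from \cite{Mor}, since $E=\textrm{const}$ is an analytic elliptic equation for $\phi$. The rest of the proof requires three lemmas.

By a \emph{solution} we mean a smooth local potential of such a metric, in any holomorphic coordinates, together with its value of $k$. Let $\RR:=\R[k,u_\alpha:\alpha\in\N^{2n}]$, where $u_\alpha$ stands for the real derivative $\partial^\alpha\phi$ and $k$ has zero derivatives. Let $\RR_s$ be the subring generated by $k$ and the variables of order at most $s$.

The polynomials vanishing on all solutions form a radical differential ideal $I$. By the Ritt--Raudenbush theorem, $I$ is an irredundant finite intersection of prime differential ideals. We fix one of them, $\p$. A \emph{zero} of $\p$ is a real formal power series, with a value of $k$, at which $\p$ vanishes. The first lemma is an application of the classical theory of characteristic sets \cite{Kol}.

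\begin{lemma}\label{lemme:structure}
There are an integer $r\geq2m$, a solution $\phi$ and a homogeneous ideal $\mathfrak{a}$ of real constant coefficient operators with the following properties. For $s>r$, let $\mathfrak{g}_s$ be the space of real homogeneous polynomials of degree $s$ killed by $\mathfrak{a}$. Then:
\begin{enumerate}
\item $\dim\RR_s/(\p\cap\RR_s)-\dim\RR_{s-1}/(\p\cap\RR_{s-1})=\dim\mathfrak{g}_s$.
\item For each $h\in\mathfrak{g}_s$ there is a family $(\phi_\tau)_{\tau\in\R}$ of zeros of $\p$, with the same $k$ as $\phi$, such that
$$\phi_\tau=\phi+\tau H+O(|z|^{2s-r}),\qquad H=h+O(|z|^{s+1}).$$
\item In linear coordinates for which $\phi_{i\bar j}(0)=\delta_{ij}$, we have $\mathfrak{t}_s\subset\mathfrak{g}_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rank the $u_\alpha$ by $|\alpha|$ and then lexicographically, with $k$ below all of them. Call $u_\alpha$ \emph{principal} if, modulo $\p$, it is algebraic over the field generated by the lower variables. Otherwise call it \emph{parametric}.

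For a principal $u_\alpha$, clearing denominators in its minimal polynomial gives $f\in\p$ with $\partial f/\partial u_\alpha\notin\p$. For $\beta\neq0$,
\begin{equation}\label{eq:prolong}
\partial^\beta f=\frac{\partial f}{\partial u_\alpha}\,u_{\alpha+\beta}+\textrm{terms in lower variables},
\end{equation}
so $u_{\alpha+\beta}$ is principal too. By Dickson's lemma there are finitely many minimal principal indices $\alpha_i$. Let $f_i$ be the corresponding polynomials, and $\Sigma:=\prod_i\partial f_i/\partial u_{\alpha_i}$. Choose $\Theta\notin\p$ lying in all the other components of $I$. Take $r\geq2m$ such that $\Theta$ and the $f_i$ belong to $\RR_r$.

Since $\Sigma\Theta\notin I$, there is a solution $\phi$ with $\Sigma\Theta\neq0$ at the origin. Since $\Theta\p\subset I$, any solution with $\Theta\neq0$ at the origin gives a zero of $\p$.

Give $u_\alpha$ the height $\max(|\alpha|-r,0)$, additive on products. If $|\alpha_i+\beta|>r$, the Leibniz rule shows that every monomial of $\partial^\beta f_i$ has height at most $|\alpha_i+\beta|-r$. By \eqref{eq:prolong} and induction on the rank, each principal $u_\alpha$ of order greater than $r$ is therefore congruent modulo $\p$ to a polynomial $U_\alpha$ in the lower parametric variables of order greater than $r$. This polynomial has coefficients in $\RR_r[1/\Sigma]$ and height at most $|\alpha|-r$.

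These parametric variables are algebraically independent over $\RR_r$ modulo $\p$. So substituting the $U_\alpha$ into an element of $\p$ gives a polynomial with coefficients in $(\p\cap\RR_r)[1/\Sigma]$. It follows that the zeros of $\p$ having the same $k$ and $r$-jet as $\phi$ are obtained by choosing these parametric variables freely and setting $u_\alpha=U_\alpha$.

Let $\mathfrak{a}$ be generated by the operators $\sum_{|\alpha|=|\alpha_i|}\frac{\partial f_i}{\partial u_\alpha}(\phi)\,\partial^\alpha$. If $\phi+h+O(|z|^{s+1})$ is such a zero, with $h$ homogeneous of degree $s$, then the equations $\partial^\beta f_i=0$ of order $s$ say that $h\in\mathfrak{g}_s$. The parametric coefficients of $h$ can be chosen at will. By triangularity, they also determine an element of $\mathfrak{g}_s$. Hence $\dim\mathfrak{g}_s$ is the number of parametric variables of order $s$, which proves 1.

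For 2, add to the parametric variables of order $s$ the coefficients of $\tau h$, and keep the other ones. A term of $U_\alpha$ which is not affine in $\tau$ has height at least $2(s-r)$. It can only occur when $|\alpha|\geq2s-r$.

For 3, changes of coordinates and of potential produce a solution $\phi+h+O(|z|^{s+1})$ for every $h\in\mathfrak{t}_s$. It has $\Theta\neq0$, so it is a zero of $\p$, and $h\in\mathfrak{g}_s$.
\end{proof}

From now on we use the coordinates of part 3. We ignore the pluriharmonic terms of degree at most $2$ in $\phi$, which do not affect the metric. Thus $\phi=|z|^2+O(|z|^3)$.

\begin{lemma}\label{lemme:isotropy}
Let $F\in\F$ have weight $w$. Let $s$ be large and $j:=s-2-w/2$. Then every $h\in\mathfrak{g}_s\otimes\C$ satisfies
$$\Delta^mh=0\qquad\textrm{and}\qquad\Delta^j\big(F''(h,\bar h)\big)=0.$$
\end{lemma}

\begin{proof}
As $F''$ is symmetric, we may take $h$ real. Up to powers of $\det(\phi_{i\bar j})$, the derivatives $\partial^\alpha E$ and $\partial^\alpha F$ with $\alpha\neq0$ belong to $I$. So they vanish on the family $\phi_\tau$.

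For $|\alpha|=s-2m$, the polynomial $\partial^\alpha E(0)$ has weight $s-2$. Only its linear part involves coefficients of degree at least $s$. This gives $\Delta^mh=0$.

Consider $G:=(\Delta^jF)(0)$. It is a $U(n)$-invariant polynomial of weight $2s-4$ in the Taylor coefficients, without linear part. By Weyl's theorem it is a combination of complete contractions of the tensors $\partial^a\bar\partial^b\phi(0)$, $a+b\geq3$, each with at least two factors. We use $E$ to lower the order of these factors.

Suppose a factor has order $o$ and fewer than $m$ self-contractions. Its remaining indices are contracted with the other factors. Each of those has at most three times as many indices as its weight, and their total weight is $2s-2-o$. So $o\leq2m+3(2s-2-o)$, and $o<(3s+m)/2$.

For large $s$, a factor of order at least $2s-r$ therefore has $m$ self-contractions, and it enters as $\partial^\alpha\Delta^m\phi(0)$ with $\alpha\neq0$. This tensor is a multiple of $\partial^\alpha E(0)$, plus an equivariant polynomial of the same weight with at least two factors in each term. Each such substitution increases the number of factors, so the process stops. We arrive at
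$$G=\widetilde G+\sum_{\alpha\neq0}C_\alpha\,\partial^\alpha E(0).$$
Here $\widetilde G$ has weight $2s-4$ and involves only coefficients of degree less than $2s-r$, and the $C_\alpha$ have no constant term.

Evaluating on $\phi_\tau$ gives $\widetilde G(\phi+\tau H)=0$ for all $\tau$. A monomial of weight $2s-4$ containing two coefficients of degree at least $s$ is a product of exactly two coefficients of degree $s$. So the $\tau^2$ term is the quadratic part of $\widetilde G$ evaluated at $h$. The quadratic part of $C_\alpha\partial^\alpha E(0)$ vanishes at $h$, because $\Delta^mh=0$. Hence the quadratic part of $G$ vanishes at $h$. It equals $\frac12\Delta^j(F''(h,h))$, which is a constant function.
\end{proof}

\begin{lemma}\label{lemme:wave}
If $\mathfrak{g}_s\neq\mathfrak{t}_s$ for infinitely many $s$, there is a wave $h$ whose homogeneous components $h_s$ lie in $\mathfrak{g}_s\otimes\C$ for all $s>r$.
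\end{lemma}

\begin{proof}
Complexify $\mathfrak{a}$ and discard its components of degree at most $r$. Let $\mathfrak{b}$ be the ideal generated by the operators $\partial_a\partial_b\partial_{\bar c}\partial_{\bar d}$. In degree $s>r$, the ideals $\mathfrak{a}$ and $\mathfrak{b}$ are the annihilators of $\mathfrak{g}_s$ and $\mathfrak{t}_s$. So $\mathfrak{a}\subset\mathfrak{b}$, and the finitely generated module $\mathfrak{b}/\mathfrak{a}$ has infinite dimension.

Its support thus contains a point $\xi=(\xi',\xi'')\neq0$. After complex conjugation we may assume $\xi'\neq0$. By Nakayama's lemma there is a non-zero linear form $\lambda$ on $\mathfrak{b}$ which vanishes on $\mathfrak{a}$ and satisfies $\lambda(fg)=f(\xi)\lambda(g)$, for all operators $f$ and all $g\in\mathfrak{b}$.

Its values $\lambda_{ab\bar c\bar d}$ on the generators satisfy $\xi'_e\lambda_{ab\bar c\bar d}=\xi'_a\lambda_{eb\bar c\bar d}$. Hence $\lambda_{ab\bar c\bar d}=\xi'_a\xi'_bq_{\bar c\bar d}$ with $q\neq0$. If $\xi''\neq0$, then in the same way $q_{\bar c\bar d}$ is a multiple of $\xi''_c\xi''_d$. So, up to a factor, $\lambda(g)=(gh)(0)$ for a wave $h$, of type (I) if $\xi''\neq0$ and of type (II) otherwise. Since $\lambda$ kills each homogeneous component of $\mathfrak{a}$, we get $h_s\in\mathfrak{g}_s\otimes\C$.
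\end{proof}

\begin{proof}[Proof of Theorem \ref{theor:criterion}]
We claim that $\mathfrak{g}_s=\mathfrak{t}_s$ for large $s$. If not, let $h$ be given by Lemma \ref{lemme:wave}. By Lemma \ref{lemme:isotropy}, $\Delta^mh$ is a polynomial. It is also a polynomial times $e^{\xi\cdot x}$, so $\Delta^mh=0$. Take $F\in\F$ with $c:=F''(h,\bar h)(0)\neq0$, and put $e:=w/2+2$.

Each term of $F''$ contracts $e$ holomorphic derivatives with $e$ antiholomorphic ones. In any term which is non-zero on $(h,\bar h)$, both arguments receive exactly $e$ derivatives. For type (I) this is because $\xi'\cdot\xi''=0$, so self-contractions vanish. For type (II), \eqref{eq:gauge} forces $h$ to receive exactly two antiholomorphic derivatives and $\bar h$ exactly two holomorphic ones. Consequently
$$F''\big(h(\tau_1\,\cdot),\bar h(\tau_2\,\cdot)\big)=c\,(\tau_1\tau_2)^e\exp\big(\tau_1\,\xi\cdot x+\tau_2\,\overline{\xi\cdot x}\big).$$
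The coefficient of $(\tau_1\tau_2)^s$ gives $F''(h_s,\bar h_s)=c\,|\xi\cdot x|^{2j}/(j!)^2$, with $j=s-e$. On homogeneous polynomials of degree $2j$, the operator $\Delta^j$ is a positive multiple of the mean over the unit sphere. So $\Delta^j(F''(h_s,\bar h_s))\neq0$. This contradicts Lemma \ref{lemme:isotropy} and proves the claim.

Let $V_s$ be the Zariski closure of the set of $s$-jets of solutions. Apply the claim and Lemma \ref{lemme:structure} to each of the finitely many primes $\p$. We find $d$, independent of $s$, with
$$\dim V_s\leq d+N_s,\qquad N_s:=\sum_{j=3}^s\dim\mathfrak{t}_j.$$

Let $Y_s$ be the Zariski closure of the set of $s$-jets of solutions in normal form. Let $f$ and $g$ run over the holomorphic polynomial maps and functions with terms of degrees $2,\ldots,s-1$ and $3,\ldots,s$ respectively. Then $(\phi,f,g)\mapsto\phi(z+f(z))+\mathrm{Re}\,g$ is a polynomial map $Y_s\times\R^{N_s}\rightarrow V_s$. The degree $j$ part of the image is $\phi_j+\mathrm{Re}(2\bar z\cdot f_{j-1}+g_j)$, plus terms depending on lower degree data. So the map is injective, and $\dim Y_s\leq d$.
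\end{proof}

\subsection{Fedosov star products}

For $*_k$, the coefficient $\rho_j$ is an invariant of weight $2j$, polynomial in $k$. Indeed, it is independent of coordinates, it is polynomial in the Taylor coefficients by Lemma \ref{lemme:T}, and the construction is unchanged when $\omega$ and $\nu$ are multiplied by the same constant.

\begin{proof}[Proof of Theorem \ref{theor:main} for the class {\rm(F)}]
We apply Theorem \ref{theor:criterion} twice, with $\F=\{\rho_3,\rho_4\}$. For $K=\{0\}$ we take $E=\rho_2$ and $m=3$. For $K=\R\setminus\{0\}$ we take $E=S$ and $m=2$. By Remark \ref{rem:linear}, $\rho_3'=\rho_4'=0$, and $\rho_3''$, $\rho_4''$ depend only on the first variation of $\gamma$.

\medskip\noindent\emph{The first variation of $\gamma$.}
Let $\omega_0=i\partial\bar\partial|z|^2$. A variation $h$ of the potential changes $\Gamma^c_{ab}$ by $h_{ab\bar c}$, changes $\Gamma^{\bar c}_{\bar a\bar b}$ by $h_{\bar a\bar bc}$, and changes the Ricci form by $d(-i\bar\partial\Delta h)$. The vector field $V=\sum h_{\bar c}\partial_c$ satisfies $\mathscr{L}_V\omega_0=i\partial\bar\partial h$. To return to Darboux coordinates, we subtract the second derivatives of $V$ from the Christoffel symbols. With $L':=\sum y^a\partial_a$ and $L'':=\sum\bar y^a\partial_{\bar a}$, the variation of $\gamma$ is
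\begin{align}
\dot\gamma&=\tfrac i2\big(L'L''^2-L'^2L''+(L'+L'')^2L''\big)h+i\nu k\,L''\Delta h\nonumber\\
&=\tfrac i2\big(3L'+L''\big)L''^2h+i\nu k\,L''\Delta h.\label{eq:gammadot}
\end{align}
For a wave, this has the form $e^{\xi\cdot x}a(y)$. For $\bar h$ we use its complex conjugate. So we apply Proposition \ref{prop:second} with $\eta=\bar\xi$ and $b=\bar a$.

The polynomials $\Upsilon$ and $\Psi$ are homogeneous. At the cost of a non-zero factor, we may thus rescale the bracket so that $\br{dz^a,d\bar z^b}=\delta_{ab}$.

\medskip\noindent\emph{Type (I).}
Here $\xi'\cdot\xi''=0$ and $\Delta h=0$. Put $u:=\xi''\cdot d\bar z$, $A:=|\xi'|^2$ and $B:=|\xi''|^2$. By \eqref{eq:gammadot}, $a=\frac i2(3\xi u^2-2u^3)$. We have
$$\br{\xi,u}=0,\qquad Z=A-B,\qquad\br{u,\bar\xi}=\br{\xi,\bar u}=\br{u,\bar u}=-B.$$
In particular \eqref{eq:first} vanishes.

Assume first $Z\neq0$, and put $\alpha:=-B/Z$ and $\chi:=\alpha(1-\alpha)=-AB/Z^2$. The covector $u_0:=u-\alpha\xi$ has zero bracket with $\xi$ and $\bar\xi$, and $\br{u_0,\bar u_0}=\chi Z$. Moreover,
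$$3\xi u^2-2u^3=(3\alpha^2-2\alpha^3)\xi^3+6\chi\,\xi^2u_0+3(1-2\alpha)\,\xi u_0^2-2u_0^3.$$
For $p=s\xi+eu_0$ and $p'=t\bar\xi+f\bar u_0$, we get $(P,Q,W)=Z\,(-s,t,st+\chi ef)$. So only equal powers of $u_0$ and $\bar u_0$ are paired. Using $(1-2\alpha)^2=1-4\chi$ and Lemma \ref{lemme:numbers},
\begin{align*}
4\,I_{\xi,a}I_{\bar\xi,\bar a}\Psi&=Z^6\Big(36\chi^3J_2(\Psi_W)+18(1-4\chi)\chi^2J_1(\Psi_{WW})+24\chi^3J_0(\Psi_{WWW})\Big)\\
&=-\frac4{75}A^2B^2(A-B)^2-\frac{158}{225}A^3B^3.
\end{align*}
By continuity this also holds for $Z=0$. It is negative, so $\rho_4''(h,\bar h)(0)\neq0$.

\medskip\noindent\emph{Type (II).}
After a unitary map and a dilation, $h=e^{z_1}q(\bar z)$. Write $q=q_0\bar z_1^2+\bar z_1q_1+q_2$, where $q_j$ has degree $j$ in $\bar z_2,\ldots,\bar z_n$. Set $\|q_j\|^2:=q_j(\partial)\bar q_j$, which is positive unless $q_j=0$. By \eqref{eq:gammadot},
$$a=3i\,y_1q(\bar y)+i\nu k\big(2q_0\bar y_1+q_1(\bar y)\big).$$
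If $k\neq0$, the condition $\Delta^2h=0$ gives $q_0=0$. So $kq_0=0$ in all cases, and \eqref{eq:first} vanishes. For $p=s\,dz_1+e\cdot d\bar z$ and $p'=t\,d\bar z_1+f\cdot dz$, with $e,f\in\C^n$, we have
$$P=e_1-s,\qquad Q=t-f_1,\qquad W=st-e\cdot f,\qquad Z=1.$$

Suppose $kq_1=0$, so that $a$ is cubic. At $e=f=0$, the chain rule gives
$$q(\partial_e)\bar q(\partial_f)\Psi=\|q_2\|^2\Psi_{WW}+\|q_1\|^2(\Psi_{PQW}+\Psi_{WW})+|q_0|^2(\Psi_{PPQQ}+4\Psi_{PQW}+2\Psi_{WW}).$$
Applying $J_1$ and Lemma \ref{lemme:numbers},
$$\frac19\,I_{\xi,a}I_{\bar\xi,\bar a}\Psi=-\frac2{675}\|q_2\|^2-\frac{47}{1350}\|q_1\|^2-\frac29|q_0|^2<0.$$
So again $\rho_4''(h,\bar h)(0)\neq0$.

Suppose $kq_1\neq0$. The $\nu^3$ term comes from $\Upsilon$, by pairing the cubic part of $a$ with the linear part of $\bar a$, and conversely. At $(-s,t,st,1)$ we have $\Upsilon_{PW}=2st^2+\frac23(t-s-t^2-2st)$. The first pairing is
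$$-3\nu k\|q_1\|^2\int_0^1\!\!\int_0^1(1-s)^2\,\partial_s\Upsilon_{PW}\,ds\,dt=\frac23\,\nu k\|q_1\|^2.$$
The second has the same value, because $\Upsilon$ is invariant under $(P,Q)\mapsto(-Q,-P)$. Hence $\rho_3''(h,\bar h)(0)\neq0$. This verifies the hypothesis of Theorem \ref{theor:criterion}.
\end{proof}

\subsection{Bergman coefficients}

The coefficient $a_j$ is an invariant of weight $2j$ \cite{Lu}. For real analytic $\phi$, the series $b:=\sum a_jp^{-j}$ satisfies the following form of the reproducing property \cite{Eng,Xu}. As an asymptotic expansion for $p\rightarrow\infty$, with integration near $0$,
\begin{equation}\label{eq:reproducing}
\Big(\frac p\pi\Big)^n\int\frac{b(z,0)\,b(0,\bar z)}{b(0,0)}\,e^{-p\,[\phi(z,\bar z)-\phi(z,0)-\phi(0,\bar z)+\phi(0,0)]}\det(\phi_{i\bar j})\,dx\sim1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theor:main} for the class {\rm(B)}]
Take $\phi=|z|^2+\epsilon_1e^{\xi\cdot x}+\epsilon_2e^{\eta\cdot x}$, and put
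$$X=\xi'\cdot\xi'',\quad Y=\eta'\cdot\eta'',\quad A=\xi'\cdot\eta'',\quad B=\xi''\cdot\eta',\quad U=A+B+X+Y.$$
By homogeneity we may set $p=1$ and recover $a_j$ from the degree in $(\xi,\eta)$. Then \eqref{eq:reproducing} is a Gaussian mean, and the mean of $e^{\xi\cdot x}$ is $e^X$.

Let $\ell(X)e^{\xi\cdot x}$ be the $\epsilon_1$ term of $b$. The $\epsilon_1$ term of the logarithm of the integrand is
$$f_\xi=(\ell(X)+1)\big(e^{\xi'\cdot z}+e^{\xi''\cdot\bar z}-1\big)+(X-1)e^{\xi\cdot x}.$$
Its mean vanishes, so $\ell(X)=(1-X)e^X-1$. That is, $a_j'=\ell_j\Delta^{j+1}$ with $\ell_j=-j/(j+1)!$.

The $\epsilon_1\epsilon_2$ term of $\log\det(\phi_{i\bar j})$ has mean $-ABe^U$. The product $f_\xi f_\eta$ has mean $(1-X)(1-Y)e^{X+Y}(e^A-1)(e^B-1)$. So the $\epsilon_1\epsilon_2$ term of $b(0,0)$ is
\begin{equation}\label{eq:bergman2}
\ell(X)\ell(Y)+ABe^U-(1-X)(1-Y)\big(e^U-e^{U-B}-e^{U-A}+e^{X+Y}\big).
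\end{equation}
The symbol of $a_j''$ is the part of degree $j+2$ in $A,B,X,Y$. We write it as $\ell_jU^{j+1}R_j$.

Let $l:=n+1$, and let $\Delta_\phi$ be the Laplacian of the metric. We apply Theorem \ref{theor:criterion} with
$$E=a_l,\qquad F_j=a_j-\frac{\ell_j}{\ell_l}\Delta_\phi^{j-l}a_l\quad(j>l).$$
These are constant on the class (B), and $F_j'=0$. The terms coming from the variation of $\Delta_\phi$ are divisible by $X^{l+1}$ or $Y^{l+1}$. So, modulo $X^3$ and $Y^3$, the symbol of $F_j''$ is $\ell_jU^{j+1}(R_j-R_l)$.

For a wave of type (I) we have $X=Y=0$ and $A,B>0$. We rescale so that $U=1$. Then \eqref{eq:bergman2} gives
$$R_j=-\frac{j+1}{j}AB+\frac{1-A^{j+2}-B^{j+2}}{j(j+2)}=-AB-\frac{AB}{j}+O(j^{-2}).$$
This is not constant in $j$, so some $F_j''(h,\bar h)(0)$ is non-zero.

For a wave of type (II) we rescale so that $A=1$. The number $F_j''(h,\bar h)(0)$ is obtained by applying $q(\partial_{\xi''})\bar q(\partial_{\eta'})$ to the symbol at $\xi''=\eta'=0$. So we may discard terms of order at least $3$ in $\xi''$ or in $\eta'$. By \eqref{eq:gauge}, we may also replace the factor $U^{j+1}$ in front of $R_j-R_l$ by $1$.

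Put $N:=j+2$ and $D_N:=U^N-(U-B)^N$. For large $j$, \eqref{eq:bergman2} becomes
$$-N(N-2)U^{N-1}R_j=N(N-1)ABU^{N-2}-D_N+N(X+Y)D_{N-1}-N(N-1)XYD_{N-2}.$$
Substituting $A=U-B-X-Y$ and expanding, we find
$$R_j=-B+\frac{j+1}{2j}B^2+(j+1)XYB.$$
The operator $q(\partial_{\xi''})\bar q(\partial_{\eta'})$ sends this to $\frac{j+1}{j}\|q\|^2+(j+1)c$, where $c$ is independent of $j$. Since $\|q\|\neq0$, this is not constant in $j$. So again some $F_j''(h,\bar h)(0)$ is non-zero.
\end{proof}

\section{Applications: the existence problem on closed K\"ahler manifolds}

\subsection{A bound on the number of moduli}

Let $M$ be a closed connected real analytic manifold of dimension $2n$. Let $(J_t)_{t\in\T}$ be complex structures on $M$ depending real analytically on $(t,x)$, where $\T$ is a point or an open subset of a Euclidean space. We assume that each isomorphism class of complex manifolds occurs for at most countably many $t$.

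\begin{theorem}\label{theor:moduli}
Suppose $\pi_1(M)$ has $N$ generators. Consider the pairs $(t,\kappa)\in\T\times H^2(M,\R)$ such that $(M,J_t)$ has a K\"ahler metric of class $\kappa$ belonging to {\rm(F)} or {\rm(B)}. They form a set of Hausdorff dimension at most
$$d_n+Nn(n+2).$$
\end{theorem}

We first arrange the solutions in smooth families.

\begin{lemma}\label{lemme:families}
The pairs $(t,\omega)$, with $\omega$ a K\"ahler form for $J_t$ belonging to {\rm(F)} or {\rm(B)}, are covered by countably many smooth families of such pairs with finite dimensional parameter spaces.
\end{lemma}

\begin{proof}
We treat separately the three systems $(E,\F)$ used above. We may take $\F$ finite: for (B) this follows from the Ritt--Raudenbush theorem, as in Theorem \ref{theor:finiteorder}.

Fix a large $l$ and a solution $(t_0,k_0,\omega_0)$. Consider the nearby triples $(t,k,\omega)$, where $k\in K$ and $\omega$ is a closed $2$-form of Sobolev class $H^l$. The invariants extend to these triples, by using $J_t$ and the symmetric part of $\omega(\cdot,J_t\cdot)$ as a metric. The map
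$$\mathcal{G}(t,k,\omega):=\big(\omega-\omega(J_t\cdot,J_t\cdot),\ dE,\ (dF)_{F\in\F}\big)\in H^l\times H^{l-2m+1}\times L^2$$
is real analytic.

A real $(1,1)$-form $\dot\omega$ with $\xi\wedge\dot\omega=0$ is a multiple of $\xi\wedge J\xi$. On this form the symbol of $E$ is a non-zero multiple of $|\xi|^{2m}$. So the linearised system, together with $d\dot\omega=0$, has injective symbol. Hence the differential of $\mathcal{G}$ has finite dimensional kernel and closed range.

By the implicit function theorem, the nearby zeros of $\mathcal{G}$ lie in a finite dimensional real analytic submanifold. There they form the zero set of the analytic function $\|\mathcal{G}\|^2$, which is a countable union of analytic submanifolds. By elliptic regularity with parameters, each of these is a smooth family of smooth metrics. The space of triples is second countable, so countably many neighbourhoods cover all the solutions.
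\end{proof}

\begin{proof}[Proof of Theorem \ref{theor:moduli}]
Let $(t_b,\omega_b)_{b\in\mathcal{B}}$ be one of these families, and put $\pi(b):=(t_b,[\omega_b])$ and $d:=d_n+Nn(n+2)$. A smooth map of rank at most $d$ has an image of Hausdorff dimension at most $d$ \cite[3.4.3]{Fed}. So it suffices to show that every non-empty open subset of $\mathcal{B}$ contains a point where $\pi$ has rank at most $d$. We shrink such an open set freely.

Fix $x\in M$ and unitary frames at $x$ depending smoothly on $b$. Let $\mathcal{N}_s(b)$ be the $s$-jet of the normal form. By Theorem \ref{theor:main}, the map $\mathcal{N}_s$ has rank at most $d_n$.

For one value of $b$, represent each generator of $\pi_1(M,x)$ by a broken geodesic loop whose last segment is short. Develop it, in the chosen frame, to a polygonal path in $\C^n$. For nearby $b$, keep all the edges but the last one, and adjust that edge so that the corresponding broken geodesic closes up. The last edges and the holonomies of these $N$ loops define a smooth map $\mathcal{H}$ with values in $(\C^n\times U(n))^N$.

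The maps $(\mathcal{N}_s,\mathcal{H})$ have rank at most $d$, and the rank is non-decreasing in $s$. Choose $s$ and a point at which it is maximal. Near that point, the maps $(\mathcal{N}_{s'},\mathcal{H})$ with $s'\geq s$ have the same constant rank and the same connected fibres.

Let $b$ and $b'$ lie in one fibre. The two metrics are real analytic and have the same normal form. So their germs at $x$ are related by a holomorphic isometry matching the frames. It extends to the universal covers \cite[Ch.~VI, \S6]{KN}. A deck transformation is determined by its effect on one frame, and for the generators this effect is recorded by $\mathcal{H}$. The isometry therefore descends to $M$.

It follows that $t_{b'}$ lies in a countable set determined by $t_b$. Likewise, $[\omega_{b'}]$ lies in the orbit of $[\omega_b]$ under the countable group $\mathrm{Aut}\,H^2(M,\Z)$. So $\pi$ is constant on connected fibres, and has rank at most $d$.
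\end{proof}

\subsection{K\"ahler manifolds without closed star products}

\begin{cor}\label{cor:hyper}
Let $n\geq2$. In every sufficiently large degree, almost every smooth hypersurface of $\C P^{n+1}$ has no K\"ahler metric, in any class, for which one of the products $*_k$ is closed up to order $5$. It has none in the class {\rm(B)} either.
\end{cor}

These hypersurfaces are K\"ahler--Einstein by the Aubin--Yau theorem. They have no holomorphic vector fields, so the obstructions of \cite{LLF2,FO,FL2} vanish.

\begin{proof}
In degree $e>n+2$, the group $PGL(n+2,\C)$ acts on the smooth hypersurfaces with finite stabilisers, and isomorphic hypersurfaces are projectively equivalent. A small slice $\T$ transverse to the orbits meets each orbit in a countable set. Its real dimension is $2\binom{e+n+1}{n+1}-2(n+2)^2$. Nearest point projection onto one member trivialises the family real analytically.

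The hypersurfaces are simply connected, so Theorem \ref{theor:moduli} applies with $N=0$. Once $\dim\T>d_n$, the exceptional set has measure zero in $\T$. Countably many slices meet all the orbits.
\end{proof}

\begin{cor}\label{cor:curves}
Let $C$ be a closed Riemann surface of sufficiently large genus. On $C\times C$ there is a non-empty open set $\mathcal{O}$ of K\"ahler classes such that:
\begin{itemize}
\item every class in $\mathcal{O}$ contains a metric of constant Cahen--Gutt momentum, for which $*_0$ is closed up to order $4$;
\item some class in $\mathcal{O}$ contains a metric for which $*_0$ is closed;
\item almost no class in $\mathcal{O}$ contains a metric for which $*_0$ is closed up to order $5$.
\end{itemize}
\end{cor}

\begin{proof}
In genus $g$, we have $h^{1,1}(C\times C)=2g^2+2$, and $\pi_1$ has $4g$ generators. The last statement follows from Theorem \ref{theor:moduli} once $2g^2+2>d_2+32g$.

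Let $\omega_1,\omega_2$ be the hyperbolic metrics of the two factors, with non-positive Laplacians $\Delta_1,\Delta_2$ and scalar curvature $S<0$. For $\lambda>0$ the metric $\omega_1+\lambda\omega_2$ is locally homogeneous, so its star product is closed. Let $L_\lambda$ be the linearisation of $\mu$ with respect to the potential at this metric.

The operator $L_\lambda$ is elliptic and invariant under the identity component of the isometry group of the bidisc. So it is a polynomial in $\Delta_1,\Delta_2$. Each of its terms contracts derivatives of the potential and curvature tensors $R_{a\bar bc}{}^d$ with three inverse metrics. Therefore
$$L_\lambda=\sum_{i=0}^3\lambda^{-i}p_i(\Delta_1,\Delta_2),$$
where $p_0$ and $p_3$ are the corresponding operators on the first and second factors. On a curve, $\mu$ is a non-zero multiple of the Laplacian of $S$. So $p_0$ and $p_3$ are non-zero multiples of $\Delta_1^2(\Delta_1+S)$ and $\Delta_2^2(\Delta_2+S)$.

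On a non-constant joint eigenfunction, at least one of $p_0$ and $p_3$ is non-zero. Hence, for $\lambda$ outside a countable set, $L_\lambda$ is invertible on functions modulo constants. For such a $\lambda$, the implicit function theorem gives a metric with constant $\mu$ in every class near $[\omega_1+\lambda\omega_2]$. Finally, $\rho_1=\rho_3=0$ by Lemma \ref{lemme:T}.
\end{proof}

\begin{rem}
So the existence of a closed star product is not an open condition on the K\"ahler class, even when the automorphism group is finite. The corollary also shows that the order $5$ in Theorem \ref{theor:main} cannot be lowered.
\end{rem}

\subsection{Discussion}

\begin{enumerate}
\item Fox \cite{Fox} showed that the Cahen--Gutt momentum of a Ricci-flat metric on a K3 surface is not constant. This is the closest earlier non-existence result we know of which does not use symmetries. It excludes closedness of $*_k$ on K3 surfaces for $k\neq0$, since the metric must then be Ricci-flat. For $k=0$ no uniqueness theorem identifies the candidate metrics. Theorem \ref{theor:moduli} needs none.

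\item Lu--Tian \cite{LT} proved local rigidity of the Fubini--Study metric among metrics without logarithmic term. This has recently been extended to compact Hermitian symmetric spaces, by Loi--Palmieri--Zuddas \cite{LPZ} for the Szeg\H{o} kernel and by Lu--Shi \cite{LS} for the Bergman kernel; see also \cite{EXX}. Theorem \ref{theor:main} has a weaker conclusion, but it applies to all solutions and needs no model metric. Local homogeneity cannot be expected in its generality: the Simanca metric belongs to (B) by Cannas Aghedu--Loi \cite{CL}. Is every \emph{compact} K\"ahler manifold with closed star product locally homogeneous?

\item The symplectic version of the existence problem \cite[Problem 1.1]{FL2} remains open. Theorem \ref{theor:finiteorder} reduces it to finitely many equations, but finite dimensionality fails. In Darboux coordinates $(q,p)$, take $\Omega=0$ and any Christoffel tensor of the form $\Gamma_{ijk}(q)\,dq^idq^jdq^k$. Then every term of $T-Id$ is a function of $q$ times a derivative in $p$, so $\rho=1$. Is there a closed symplectic manifold on which the formal moment map has no zero at all?

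\item Lemma \ref{lemme:T} is a version of Fedosov's local trivialisation, and the first variation of the trace is due to him \cite{fed4}. Detecting finite type through complex characteristics, as in Lemma \ref{lemme:wave}, is classical for linearised systems. Here the linearised equations at the flat metric have infinite type, and the characteristics are removed by quadratic terms. The simplest model is Bochner's argument that a harmonic function whose gradient has constant length is affine. Our proofs use Noetherianity and give no value for $l_n$ or $d_n$. A bound for $d_2$ would make the degree and genus in the corollaries explicit for surfaces.
\end{enumerate}

\end{document}
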